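# A short proof of the fast radiation limit for a two-level gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demattè proved that a spatially homogeneous two-level gas which interacts rapidly with photons is described by a reduced kinetic equation, and that this equation is well posed. We give a short, self-contained proof of both theorems. In suitable explicit variables the fast dynamics is triangular and globally damped. One comparison estimate then gives the convergence, as well as existence and uniqueness for the reduced equation. The proof removes the smallness, entropy and Gaussian lower bound hypotheses, and gives the sharp rate $O(\varepsilon)$.

## 1. Introduction

### The model

Write $\langle v\rangle=(1+|v|^2)^{1/2}$, and let $\|g\|_k=\int_{\mathbb R^3}|g|\langle v\rangle^k\,dv$ be the norm of $L^1_k$. The norm of a tuple is the sum of the norms of its components. The sphere $\mathbb S^2$ has measure one. A state $U=(F^1,F^2,Q)$ belongs to the nonnegative cone $\mathcal X_+$ of
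$$\mathcal X=L^1_2\times L^1_2\times L^1(\mathbb S^2).$$
Its components are the densities of ground-state molecules, excited molecules and photons. Put
$$F=(F^1,F^2),\qquad \rho_i=\int F^i,\qquad q=\int Q,\qquad r=(1+q)F^2-qF^1 .$$
The model of [2, 3], in the scaling of [1], is
$$\partial_tF^1=K_1(F)+\frac r\varepsilon,\qquad \partial_tF^2=K_2(F)-\frac r\varepsilon,\qquad \varepsilon\,\partial_tQ=\rho_2-(\rho_1-\rho_2)Q. \tag{1}$$

To define $K$, fix the energy gap $\varepsilon_0>0$ and a constant $C_0>0$. There are eight collision channels $ij\to i'j'$: the four elastic channels $ij\to ij$, and the inelastic channels $11\leftrightarrow12$ and $11\leftrightarrow21$. For each channel and $\omega\in\mathbb S^2$, set
$$u=|v-v_*|,\qquad u'=\sqrt{\big(u^2+4\varepsilon_0(i+j-i'-j')\big)_+},\qquad v',v_*'=\frac{v+v_*}2\pm\frac{u'}2\omega .$$
Let $B=\beta u'$, where $\beta=1$ in elastic channels and $\beta=C_0/2$ in inelastic ones. Then
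$$K_i(F)(v)=\sum_{ij\to i'j'}\iint B\,\big[F^{i'}(v')F^{j'}(v_*')-F^i(v)F^j(v_*)\big]\,dv_*\,d\omega, \tag{2}$$
where the sum is over the channels with first index $i$. This is the hard-sphere operator of [1]. The channels $11\to12$ and $11\to21$ contribute equally, which accounts for the factor 2 there.

The radiative terms vanish on
$$\mathcal M=\Big\{\Big(G,\lambda G,\frac\lambda{1-\lambda}\Big):\ 0\le G\in L^1_2,\ 0\le\lambda<1\Big\}.$$
Demattè's reduced equation is the following evolution on $\mathcal M$, in which $K=K(G,\lambda G)$:
$$\dot\lambda=-\frac{(1-\lambda)^2(1+\lambda)}{1+\lambda+(1-\lambda)^2\int G}\int K_1,\qquad \partial_tG=\frac{K_1+K_2-\dot\lambda G}{1+\lambda}. \tag{3}$$
We refer to (3) as the case $\varepsilon=0$.

For any state, define
$$f=F^1+F^2,\qquad N=\rho_2+q,\qquad m=\int f,\qquad \mathcal E=\|f\|_2+2\varepsilon_0N .$$
There is exactly one point $\Pi U\in\mathcal M$ with the same $f$ and $N$ as $U$. It is determined by
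$$G=\frac f{1+\lambda},\qquad N=\frac{m\lambda}{1+\lambda}+\frac\lambda{1-\lambda}, \tag{4}$$
since the last expression increases from $0$ to $\infty$ on $[0,1)$.

A **solution** is a continuous path in $\mathcal X_+$ (in $\mathcal M$ if $\varepsilon=0$) that satisfies its equation in distributions and conserves the energy $\mathcal E$. Conservation is automatic when the third moment is bounded (see §2). So the definition includes the solutions used in [1], which have bounded fourth moment [1, Theorem 1.1 and §4.2]. This selection is the usual one, since even the elastic Boltzmann equation has solutions with increasing energy [7].

**Theorem.** *Let $U_0\in\mathcal X_+$ satisfy $f_0\in L^1_4$ and $m>0$.*

*(a) For each $\varepsilon>0$, system (1) has a global solution $U^\varepsilon$ with datum $U_0$. System (3) has a global solution $\overline U$ with datum $\Pi U_0$. These solutions belong to $C^1([0,\infty);\mathcal X)$. On every interval $[0,T]$ they are unique and have bounded fourth moment.*

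*(b) For every $T>0$ there are $C,c>0$, independent of $\varepsilon$, such that*
$$\|U^\varepsilon(t)-\overline U(t)\|_{\mathcal X}\le C\big(\varepsilon+e^{-ct/\varepsilon}\big),\qquad 0\le t\le T .$$
*In particular, $U^\varepsilon\to\overline U$ uniformly on $[s,T]$ for every $s>0$.*

### Previous results

The best previous results, and the only proofs I know, are Demattè's.

* [1, Theorem 1.1] gives existence and uniqueness for (3) when $G_0\in L^1_4$ has finite entropy and a Gaussian lower bound. The proof uses an H-theorem, Povzner inequalities and weak compactness.
* [1, Theorem 1.2], proved in precise form as Theorem 4.1 and Corollary 4.2 there, gives uniform convergence on $[s,T]$ for positive data
$$U_0=\overline U_0+(\alpha,-\alpha,\theta),\qquad \overline U_0\in\mathcal M,\qquad \int\alpha=\int\theta. \tag{5}$$
It assumes that $G_0\in L^1_4$ has a Gaussian lower bound, that the energy is at most $1/2$, and that the perturbation is small. The proof uses a Banach-space implicit function theorem, a perturbative estimate of the linearized radiative operator, and continuation in time. Its error bound after the initial layer is $O(\sqrt\varepsilon)$. The Cauchy theory for (1) is quoted from other work.

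Condition (5) says exactly that $\Pi U_0=\overline U_0$. It also gives $f_0=(1+\lambda_0)G_0\in L^1_4$. Our theorem therefore contains both results. The introductory statement in [1] leaves (5) implicit, but the condition is necessary (see §5).

### What is new

The main simplification is to measure the departure from $\mathcal M$ using the *current* photon number, through
$$h=F^2-\frac{q}{1+2q}\,f .$$
The quantities $\int h$, $h$ and $Q-q$ can then be estimated one after another by integrating factors, for data of any size (Lemma 3). They control the distance between two solutions through an inequality in which $\varepsilon$ does not appear (Lemma 4). This inequality proves convergence and uniqueness, and also constructs the solution of (3). We need no implicit function theorem, linearization, smallness argument, entropy or compactness.

The other ingredients are classical, and we prove them in the form needed. Using invariants of the fast dynamics as slow variables is standard in relaxation problems [8], and equations (8) below appear in [1]. The sign cancellation in Lemma 1 goes back to Arkeryd [4] and Di Blasio [5], and is also used in [1]. For moment estimates with truncated convex weights, see [6].

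## 2. Collision estimates

In this section constants depend only on $\varepsilon_0$ and $C_0$.

Let $d\mu=B\,dv\,dv_*\,d\omega$, summed over the eight channels. This measure is invariant under exchanging the two particles, with $\omega\mapsto-\omega$. It is also invariant under reversing the collision. Indeed, with $V=(v+v_*)/2$ and $v-v_*=u\nu$,
$$d\mu=4\pi\beta\,uu'\,(u\,du)\,dV\,d\nu\,d\omega,\qquad u\,du=u'\,du'\quad\text{where }u'>0 .$$

For a pair $\varphi=(\varphi^1,\varphi^2)$, abbreviate $\varphi^i(v),\varphi^j(v_*),\varphi^{i'}(v'),\varphi^{j'}(v_*')$ to $\varphi,\varphi_*,\varphi',\varphi_*'$. Set $\Delta\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*$. A scalar test function is regarded as a pair with equal components. Let $a=\langle v\rangle^2$ and $w=(a,a+2\varepsilon_0)$. Then, $\mu$-almost everywhere,
$$\Delta1=\Delta w=0,\qquad |\Delta a|\le2\varepsilon_0,\qquad B+\langle v'\rangle+\langle v_*'\rangle\le C\langle v\rangle\langle v_*\rangle . \tag{6}$$
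The two symmetries of $\mu$ give
$$\int K(F)\cdot\varphi\,dv=\frac12\int FF_*\,\Delta\varphi\,d\mu. \tag{7}$$
By (6), all terms converge absolutely if $F\in L^1_{k+1}$ and $|\varphi|\le C\langle v\rangle^k$.

**Lemma 1.** *Let $S=F+\widetilde F$ and $D=F-\widetilde F$.*

*(i) For $0\le k\le3$ and $F,\widetilde F\in L^1_{k+1}$,*
$$\|K(F)-K(\widetilde F)\|_k\le C\|S\|_{k+1}\|D\|_{k+1}.$$

*(ii) Suppose that $F,\widetilde F\ge0$ and $D=A+H$, with all these pairs in $L^1_3$. If $|\sigma^i|\le1$ and $\sigma^iA^i=|A^i|$ for $i=1,2$, then*
$$\int\big(K(F)-K(\widetilde F)\big)\cdot a\sigma\,dv\le C\|S\|_3\big(\|A\|_2+\|H\|_3\big).$$

*Proof.* By (7) and exchange symmetry,
$$\int\big(K(F)-K(\widetilde F)\big)\cdot\varphi\,dv=\frac12\int DS_*\,\Delta\varphi\,d\mu .$$
If $|\varphi|\le\langle v\rangle^k$, then $B|\Delta\varphi|\le C\langle v\rangle^{k+1}\langle v_*\rangle^{k+1}$. This proves (i) by duality, and bounds the contribution of $H$ in (ii). For the contribution of $A$, the sign condition gives
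$$A\,\Delta(a\sigma)\le|A|\,(a'+a_*'-a+a_*)\le|A|\,(2a_*+2\varepsilon_0).$$
Multiplying by $S_*\ge0$ and integrating gives at most $C\|A\|_1\|S\|_3$. ∎

**The slow equations.** By Lemma 1(i), the right-hand sides of (1) and (3) are continuous in time with values in unweighted $L^1$. The equations therefore hold classically in that space. The radiative terms in (1) cancel in the equations for $f$ and $N$:
$$\partial_tf=K_1(F)+K_2(F),\qquad \dot N=\int K_2(F). \tag{8}$$
The first equation conserves $m$, because $\int(K_1+K_2)=0$ by (7).

*For a continuous path in $\mathcal M$, system (8) is equivalent to (3).* Indeed, $f=(1+\lambda)G$, and for fixed $m$ relation (4) is a smooth change of variable with
$$\frac{dN}{d\lambda}=\frac m{(1+\lambda)^2}+\frac1{(1-\lambda)^2}=\frac{1+\lambda+(1-\lambda)^2\int G}{(1-\lambda)^2(1+\lambda)}>0 .$$
Thus (8) holds for all $\varepsilon\ge0$. If $\|f\|_3$ is bounded, then (6)–(8) give $\mathcal E(t)-\mathcal E(0)=\int_0^t\!\int K\cdot w=0$, as claimed in §1.

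**Lemma 2.** *For every $\varepsilon\ge0$, a solution with $f_0\in L^1_4$ satisfies*
$$\|f(t)\|_4\le\|f_0\|_4\,e^{C\mathcal Et},$$
*and is continuously differentiable with values in $\mathcal X$.*

*Proof.* By (7) and (8), the identity
$$\frac d{dt}\int f\varphi=\frac12\int FF_*\,\Delta\varphi\,d\mu$$
holds for bounded scalar $\varphi$. It also holds for $\varphi=a$, because $\frac d{dt}\int fa=-2\varepsilon_0\int K_2$ by energy conservation, and $\Delta w=0$. Hence it holds for $\varphi=\psi(a)$, where
$$\psi(x)=x^2-(x-R)_+^2,\qquad R\ge1,$$
since $\psi(x)-2Rx$ is bounded for $x\ge0$.

Write $\hat x=\min(x,R)$. The function $\psi$ is increasing on $[0,\infty)$ and satisfies $x\hat x\le\psi(x)$. Since $\psi''=2\cdot\mathbf 1_{[0,R]}$,
$$0\le\psi(x+y)-\psi(x)-\psi(y)=\int_0^x\!\!\int_0^y\psi''(\xi+\eta)\,d\eta\,d\xi\le2\hat x\hat y .$$
Using the lower bound once, the upper bound twice, and $\hat a,\hat a_*\ge1$, we get
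$$\psi(a')+\psi(a_*')\le\psi(a+a_*+2\varepsilon_0)\le\psi(a)+\psi(a_*)+C\hat a\hat a_* .$$
As $B\le C(a+a_*)$, it follows that $B\,\Delta\psi(a)\le C\big(\psi(a)a_*+a\psi(a_*)\big)$. Therefore
$$\frac d{dt}\int f\psi(a)\le C\mathcal E\int f\psi(a).$$
Gronwall's lemma and monotone convergence as $R\to\infty$ give the moment bound.

Finally, $\|g\|_3^2\le\|g\|_2\|g\|_4$ shows that $F$ is continuous in $L^1_3$. By Lemma 1(i), $K(F)$ is continuous in $L^1_2$, so $U$ is $C^1$ in $\mathcal X$. ∎

## 3. Relaxation and comparison

Fix $T$. From now on constants may also depend on $T$, $f_0$ and $N_0$, but not on $\varepsilon$. Energy conservation and Lemmas 1 and 2 give
$$q+\|f\|_4+\|K(F)\|_3\le C\qquad\text{on }[0,T]. \tag{9}$$
Define
$$p=\frac q{1+2q},\qquad h=F^2-pf,\qquad z=\int h,\qquad d(U)=\|h\|_3+\|Q-q\|_{L^1}.$$
Then
$$F=(1-p,\,p)\,f+(-h,\,h),\qquad N=q+mp+z. \tag{10}$$
The defect $d(U)$ is bounded, by (9). It vanishes exactly when $U\in\mathcal M$, in which case $\lambda=q/(1+q)$.

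**Lemma 3 (relaxation).** *Let $U$ solve (1), and put $d_0=d(U(0))$. Then*
$$d(U(t))\le C\big(d_0e^{-ct/\varepsilon}+\varepsilon\big),\qquad 0\le t\le T .$$

*Proof.* We have $r=(1+2q)h$ and $\varepsilon\dot q=\int r$, so $\varepsilon\dot p=z/(1+2q)$. Differentiating $h=F^2-pf$ gives
$$\varepsilon\,\partial_th+(1+2q)h=-\frac{zf}{1+2q}+\varepsilon b,\qquad b=(1-p)K_2-pK_1, \tag{11}$$
where $\|b\|_3\le C$ by (9). Integrate in $v$:
$$\varepsilon\dot z+\Big(1+2q+\frac m{1+2q}\Big)z=\varepsilon\int b .$$
In both equations the damping coefficient is at least one. Variation of constants gives first
$$|z(t)|\le d_0e^{-t/\varepsilon}+C\varepsilon, \tag{12}$$
and then, from (11),
$$\|h(t)\|_3\le d_0e^{-t/\varepsilon}+\frac C\varepsilon\int_0^te^{-(t-s)/\varepsilon}\big(|z(s)|+\varepsilon\big)\,ds\le C\big(d_0e^{-t/(2\varepsilon)}+\varepsilon\big).$$

Next subtract from the photon equation its average over the sphere. By (10),
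$$\varepsilon\,\partial_t(Q-q)=-(\rho_1-\rho_2)(Q-q)=-\Big(\frac m{1+2q}-2z\Big)(Q-q).$$
We have $m/(1+2q)\ge c>0$ by (9), and $\varepsilon^{-1}\int_0^T|z|\le C$ by (12). Hence $\|Q-q\|_{L^1}\le Cd_0e^{-ct/\varepsilon}$. Taking $c\le1/2$ completes the proof. ∎

Below we use the standard identity $\frac d{dt}\int|g|=\int\operatorname{sgn}(g)\,\partial_tg$, which holds for almost every $t$ when $g$ is $C^1$ with values in an $L^1$ space.

**Lemma 4 (comparison).** *Let $U,\widetilde U$ be solutions with any parameters $\varepsilon,\tilde\varepsilon\ge0$ and the same initial values $f_0\in L^1_4$ and $N_0$. Put $\delta=d(U)+d(\widetilde U)$. Then*
$$\|U(t)-\widetilde U(t)\|_{\mathcal X}\le C\Big(\delta(t)+\int_0^t\delta(s)\,ds\Big),\qquad 0\le t\le T .$$

*Proof.* Let $y=\|f-\tilde f\|_2+|N-\widetilde N|$. The two masses agree, and $p$ is an increasing, 1-Lipschitz function of $q$. The second identity in (10) therefore gives
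$$|p-\tilde p|\le|q-\tilde q|\le|N-\widetilde N|+|z|+|\tilde z|\le y+\delta .$$
The first identity gives $F-\widetilde F=A+H$, where
$$A=(1-p,\,p)(f-\tilde f),\qquad H=(-1,\,1)\big[(p-\tilde p)\tilde f+h-\tilde h\big].$$
Consequently,
$$\|A\|_2\le y,\qquad \|H\|_3\le C(y+\delta),\qquad \|U-\widetilde U\|_{\mathcal X}\le C(y+\delta). \tag{13}$$

Both components of $A$ have the sign of $f-\tilde f$. So Lemma 1(ii) applies with $\sigma^1=\sigma^2=\operatorname{sgn}(f-\tilde f)$. By (8), both parts of Lemma 1, and (13),
$$\dot y\le\int\big(K(F)-K(\widetilde F)\big)\cdot a\sigma\,dv+\|K(F)-K(\widetilde F)\|_0\le C(y+\delta).$$
Since $y(0)=0$, Gronwall's lemma gives $y(t)\le C\int_0^t\delta$. Insert this in (13). ∎

**Proof of part (b).** Apply Lemma 4 to $U^\varepsilon$ and $\overline U$. Since $d(\overline U)=0$, Lemma 3 gives $\delta(t)\le C(e^{-ct/\varepsilon}+\varepsilon)$. Hence $\int_0^T\delta\le C\varepsilon$, and (b) follows. ∎

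## 4. Proof of part (a)

Regularity and the moment bound follow from Lemma 2. It remains to prove existence and uniqueness on an arbitrary interval $[0,T]$.

**The system (1).** Fix $\varepsilon>0$. Define $K^n$ by replacing $B$ with $B\,\mathbf 1_{\{w+w_*\le n\}}$. Since $\Delta w=0$, both symmetries of $\mu$ are preserved, and §2 applies to $K^n$ with constants independent of $n$.

All four velocities in a retained collision are bounded. Thus the truncated system has the form $\dot U=P_n(U)$, where $P_n$ is a continuous polynomial map on $\mathcal X$. Each loss term is the corresponding unknown times a coefficient that is bounded on bounded subsets of $\mathcal X$. So on any bounded subset of $\mathcal X_+$ we have $P_n(U)+LU\ge0$ for large $L$. Picard iteration for
$$U(t)=e^{-Lt}U_0+\int_0^te^{-L(t-s)}\big(P_n(U)+LU\big)(s)\,ds$$
gives a nonnegative local solution $U^n$. It conserves $\mathcal E$, which controls its norm, so it is global. Lemma 2 bounds its fourth moment on $[0,T]$ uniformly in $n$.

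On the discarded collisions, $1\le Cn^{-1/2}\langle v\rangle\langle v_*\rangle$. By (6), (7) and duality,
$$\|K(F)-K^n(F)\|_2\le Cn^{-1/2}\|F\|_4^2 .$$
Thus $U^n$ satisfies (1) up to an error $O(n^{-1/2})$ in $\mathcal X$.

Let $l\ge n$, and apply Lemma 1(ii) to the gas components of $U^n$ and $U^l$, with $H=0$ and $\sigma^i=\operatorname{sgn}D^i$. The radiative terms are Lipschitz on bounded subsets of $\mathcal X$, so
$$\frac d{dt}\|U^n-U^l\|_{\mathcal X}\le C\big(1+\varepsilon^{-1}\big)\|U^n-U^l\|_{\mathcal X}+Cn^{-1/2}.$$
Hence $(U^n)$ is Cauchy in $C([0,T];\mathcal X)$. Its limit is nonnegative and conserves energy. It satisfies the time-integrated form of (1), by Lemma 1(i) with $k=0$.

Any two solutions with datum $U_0$ have bounded fourth moments by Lemma 2. They therefore satisfy the same differential inequality without its last term, and so they coincide.

**The system (3).** Uniqueness is Lemma 4 with $\delta=0$.

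For existence, let $Y^\varepsilon$ solve (1) with datum $\Pi U_0$. Its initial defect is zero, so Lemmas 3 and 4 give
$$d(Y^\varepsilon)\le C\varepsilon,\qquad \|Y^\varepsilon-Y^{\tilde\varepsilon}\|_{\mathcal X}\le C(\varepsilon+\tilde\varepsilon)\qquad\text{on }[0,T].$$
Thus $Y^\varepsilon$ converges in $C([0,T];\mathcal X)$ as $\varepsilon\to0$. The limit $\overline U$ is nonnegative and conserves energy. It has $h=0$ and $Q=q$, so it lies in $\mathcal M$. The time-integrated equations (8) pass to the limit by Lemma 1(i). On $\mathcal M$ they are equivalent to (3), so $\overline U$ is the required solution. ∎

## 5. Sharpness

**Condition (5) is necessary.** Suppose that solutions $U^\varepsilon$ with a fixed datum $U_0\in\mathcal X_+$ converge at every small positive time $s$ to a solution $\overline U$ of (3). By (8) and Lemma 1(i),
$$\|\partial_tf\|_0+|\dot N|\le C\mathcal E^2$$
uniformly in $\varepsilon$. Letting $\varepsilon\to0$ and then $s\to0$ shows that $U_0$ and $\overline U(0)$ have the same $f$ and $N$. This is (5).

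**The rate $\varepsilon$ cannot be improved.** Suppose that $\|U^\varepsilon-\overline U\|_{\mathcal X}=o(\varepsilon)$ uniformly on $[s,T]$. The function $U\mapsto\int r$ is Lipschitz on bounded sets and vanishes on $\mathcal M$. Therefore $\dot q^\varepsilon=\varepsilon^{-1}\int r^\varepsilon\to0$ uniformly, which forces $\overline\lambda$ to be constant on $[s,T]$. This fails for small $s$ if, for example, $\lambda_0=0$ and $G_0>0$, because then $\dot N(0)=\int K_2(G_0,0)>0$.
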